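\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title[Equivalence of generalized twisted Gabidulin codes]{A short proof of the equivalence theorem for generalized twisted Gabidulin codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of $q^{nk}$ square matrices of order $n$ over $\F_q$ is a maximum rank distance (MRD) code if any two of its members differ by a matrix of rank at least $n-k+1$. Sheekey (2016) introduced the MRD codes now known as generalized twisted Gabidulin codes. Lunardon, Trombetti and Zhou (2018) gave a criterion for two of them to be equivalent when $2\le k\le n-2$, by means of a long case analysis. We give a short, self-contained proof. Its main step is to invert a single codeword, which reduces all the difficult cases to one three-term recurrence. The original statement needs two amendments: a formal one when both codes are untwisted, and a substantial one for $(n,k)=(4,2)$. We prove the original criterion in all other cases and the corrected criterion in these two.
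\end{abstract}
\keywords{maximum rank distance code; linearized polynomial; code equivalence}
\maketitle

\section{Introduction}
The \emph{rank distance} between two matrices in $\F_q^{n\times n}$ is the rank of their difference. Delsarte \cite{Delsarte} showed that a set of such matrices with minimum distance $n-k+1$ has at most $q^{nk}$ elements. The sets attaining this bound are the \emph{maximum rank distance} (MRD) codes.

It is convenient to describe these codes by linearized polynomials. Put $K=\F_{q^n}$, and let $N$ and $\Tr$ be the norm and the trace from $K$ to $\F_q$. Write $X$ for the map $x\mapsto x^q$ on $K$, and identify $a\in K$ with $x\mapsto ax$. Every $\F_q$-linear map of $K$ has a unique expression as a \emph{$q$-polynomial}
\[
 f=\sum_{i\in\Z_n}a_iX^i,\qquad a_i\in K,\quad \Z_n=\Z/n\Z .
\]
Products denote compositions, so that $Xa=a^qX$ and $X^n=1$. Exponents of $X$, and the exponent $i$ in $a^{q^i}$, are read modulo $n$, as are all congruences.

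\begin{definition}\label{def:H}
Let $k,s,g$ be integers with $0<k<n$ and $\gcd(s,n)=1$, and let $\eta\in K$ satisfy $N(\eta)\ne(-1)^{nk}$. The \emph{generalized twisted Gabidulin code} with these parameters is
\[
 \cH_{k,s}(\eta,g)=\{a_0+a_1X^s+\dots+a_{k-1}X^{(k-1)s}+\eta a_0^{q^g}X^{ks}: a_i\in K\}.
\]
\end{definition}

For $\eta=0$ this is the generalized Gabidulin code $\cG_{k,s}$ of \cite{Delsarte,Gabidulin,KG}. The twisted codes are due to Sheekey \cite{Sheekey}, who showed that they are MRD. His study of their Gabidulin subcodes also solves the equivalence problem for $s=1$ and $(n,k)\ne(4,2)$. The criterion for arbitrary parameters is the main theorem of Lunardon, Trombetti and Zhou \cite[Theorem 4.4]{LTZ}. Related work includes
\begin{itemize}
\item invariants of $K$-linear codes, which apply to the subfamily $g\equiv0$ \cite{GZ,NPH};
\item the classification of maximum scattered linear sets of $\mathrm{PG}(1,q^4)$ by Csajb\'ok and Zanella \cite{CZ}, which corresponds to $n=4$, $k=2$ and $g\equiv 0$;
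\item equivalence results for other choices of the two end coefficients \cite{Oliveira,TZ}.
\end{itemize}

To compare $\cH_{k,s}(\eta,g)$ with $\cH_{k,t}(\theta,h)$, the proof in \cite{LTZ} first excludes $s\not\equiv\pm t$ in three theorems, with separate arguments for $k=2,3,4$ and for $n=5$. It then treats $s\equiv\pm t$, with an appendix for $n=4$. The cases $n=4,5$ require the analysis of systems of equations in the coefficients of an unknown equivalence.

In this paper, we replace all of this by two observations. First, the two end coefficients of a word in a twisted code vanish together. For $3\le k\le n-3$ this forces every equivalence to be monomial, whatever $s$ and $t$ are. Second, for $k=2$ a non-monomial equivalence produces a trinomial whose inverse is again a trinomial, and a three-term recurrence shows that this almost never happens. The exception gives equivalences for $(n,k)=(4,2)$ which are missing from \cite[Theorem 4.4]{LTZ}; see Remark \ref{rem:counter}. The proof uses only basic properties of finite fields.

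Section \ref{sec:support} collects the facts on supports and duality that we need. Section \ref{sec:trinomial} deals with trinomials. The equivalence theorem is stated and proved in Section \ref{sec:equivalence}.

\section{Supports and dual codes}\label{sec:support}
The tools of this section are known in substance, and we include their proofs for completeness.

The \emph{support} of $f=\sum a_iX^i$ is $\cS(f)=\{i\in\Z_n:a_i\neq0\}$, and $f$ is a \emph{monomial} if $\cS(f)$ has exactly one element. The support of a set of $q$-polynomials, called its universal support in \cite{LTZ}, is the union of the supports of its members. The following computation appears in the proofs of \cite[Theorem 3]{Sheekey} and \cite[Lemma 4.5]{LTZ}.

\begin{lemma}\label{le:support}
For all $q$-polynomials $L,R$ and all $i$,
\[
 \cS(LKX^iR)=\cS(L)+\cS(R)+i .
\]
In particular, this set has exactly one element only if $L$ and $R$ are monomials.
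\end{lemma}
\begin{proof}
Let $L=\sum c_jX^j$ and $R=\sum d_jX^j$. The coefficient of $X^l$ in $LaX^iR$ is
\begin{equation}\label{eq:phi}
 \varphi_l(a)=\sum_{j\in\cS(L)}c_j\,d_{l-i-j}^{q^{i+j}}\,a^{q^j}.
\end{equation}
As a function of $a$, this is a $q$-polynomial. It is nonzero precisely when $l-i-j\in\cS(R)$ for some $j\in\cS(L)$.
\end{proof}

The supports of our codes are progressions $P_m(s)=\{0,s,\dots,(m-1)s\}\subseteq\Z_n$.

\begin{lemma}\label{le:progression}
Let $s$ and $t$ be coprime to $n$.
\begin{enumerate}[label=(\alph*)]
\item If $1\le m<n$, then the translates $P_m(s)+e$, $e\in\Z_n$, are distinct.
\item If $2\le m\le n-2$ and $P_m(t)$ is a translate of $P_m(s)$, then $s\equiv\pm t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Exactly one element $u$ of $P=P_m(s)+e$ satisfies $u+s\notin P$, namely $(m-1)s+e$. This gives (a). For (b), multiply by $t^{-1}$ to reduce to $t=1$ and $0<s<n$. The elements $u$ of $P=\{0,\dots,m-1\}$ with $u+s\notin P$ are those with $\max(0,m-s)\le u<\min(m,n-s)$. Their number is $\min(m,n-m,s,n-s)$, and it equals $1$ only for $s\in\{1,n-1\}$.
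\end{proof}

We use a version of Delsarte duality which is adapted to products. Put $\tau(\sum a_iX^i)=\Tr(a_0)$ and
\[
 \cC^\perp=\{f':\tau(ff')=0\text{ for all }f\in\cC\}.
\]
One checks on monomials that $\tau(ff')=\tau(f'f)$. Hence, for invertible $L$ and $R$,
\begin{equation}\label{eq:dual}
 (L\cC R)^\perp=R^{-1}\cC^\perp L^{-1}.
\end{equation}
The next lemma corresponds to \cite[Theorem 6]{Sheekey} and \cite[Proposition 4.2]{LTZ}.

\begin{lemma}\label{le:dual}
We have $X^{ks}\,\cH_{k,s}(\eta,g)^\perp=\cH_{n-k,-s}(-\eta^{q^{ks-g}},ks-g)$.
\end{lemma}
\begin{proof}
The polynomial $\sum b_iX^i$ lies in the dual if and only if $b_{-is}=0$ for $0<i<k$ and $\Tr(ab_0+\eta a^{q^g}b_{-ks}^{q^{ks}})=0$ for all $a\in K$. The last condition says that $b_0^{q^g}=-\eta b_{-ks}^{q^{ks}}$. Multiplying on the left by $X^{ks}$ gives the stated set. The norm condition holds because $(-1)^nN(\eta)\neq(-1)^{n(n-k)}$.
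\end{proof}

\section{Inverses of linearized trinomials}\label{sec:trinomial}

\begin{lemma}\label{le:trinomial}
Let $n\ge4$, and let $s$ and $t$ be coprime to $n$. Suppose that $f=\alpha X^{-t}+\beta+\gamma X^t$ is invertible, with $\alpha\gamma\ne0$ and $N(\alpha)\ne N(\gamma)$. If $\cS(f^{-1})\subseteq\{-s,0,s\}$, then $n=4$ and $\beta=0$.
\end{lemma}
\begin{proof}
Replacing $f$ by $\alpha^{-1}f$, we may take $\alpha=1$. Put $\beta_i=\beta^{q^{it}}$ and $\gamma_i=\gamma^{q^{it}}$, so that $\gamma_0\cdots\gamma_{n-1}=N(\gamma)\ne1$. Write $f^{-1}=\sum_{i=0}^{n-1}y_iX^{it}$ and $y_n=y_0$. The identity $f^{-1}f=1$ gives
\begin{equation}\label{eq:rec}
 y_{i+1}+\beta_iy_i+\gamma_{i-1}y_{i-1}=0\qquad(1\le i\le n-1).
\end{equation}
This recurrence can be run in both directions, so no two consecutive terms of $y_0,\dots,y_n$ vanish. Choose $l$ with $1\le l<n/2$ and $lt\equiv\pm s$. Only $y_0,y_l,y_{n-l},y_n$ can be nonzero, whence $l\le2$ and $n-2l\le2$. As $\gcd(l,n)=1$, the pair $(n,l)$ is $(5,2)$ or $(4,1)$.

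If $(n,l)=(5,2)$, then $y_1=y_4=0$ and $y_3\neq0$. Taking $i=1,4$ in \eqref{eq:rec} gives $y_2=\gamma_0\gamma_3y_3$. Taking $i=2,3$ then gives
\[
 \beta_2\gamma_0\gamma_3=-1,\qquad \beta_3=-\gamma_0\gamma_2\gamma_3 .
\]
The $q^t$-th power of the first equation is $\beta_3\gamma_1\gamma_4=-1$. With the second, this yields $N(\gamma)=1$, a contradiction.

If $(n,l)=(4,1)$, then $y_2=0$ and $y_1\ne0$. Taking $i=2,3$ gives $y_0=\beta_3\gamma_1y_1$, and $i=1$ then gives $\beta_1=-\gamma_0\gamma_1\beta_3$. The $q^{2t}$-th power of this equation is $\beta_3=-\gamma_2\gamma_3\beta_1$. Thus $\beta_1=N(\gamma)\beta_1$, and $\beta=0$.
\end{proof}

\section{Equivalences between generalized twisted Gabidulin codes}\label{sec:equivalence}

\begin{definition}
Two sets $\cC$ and $\cD$ of $q$-polynomials are \emph{equivalent} if $L\cC^\rho R=\cD$ for some invertible $q$-polynomials $L,R$ and some $\rho\in\Aut(K)$, acting on coefficients. They are \emph{monomially equivalent} if $L$ and $R$ can be taken to be monomials.
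\end{definition}

Throughout this section, $2\le k\le n-2$ and
\[
 \cC=\cH_{k,s}(\eta,g),\qquad \cD=\cH_{k,t}(\theta,h)
\]
are codes as in Definition \ref{def:H}. In particular $n\ge4$, and $n=4$ implies $k=2$. Note that $\cC^\rho=\cH_{k,s}(\eta^\rho,g)$ is again such a code.

\begin{theorem}\label{th:main}
If $\eta=\theta=0$, then $\cC$ and $\cD$ are equivalent exactly when $s\equiv\pm t$. Otherwise, they are equivalent exactly when at least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $s\equiv t$, $g\equiv h$, and for some $c,d\in K^*$, $\rho\in\Aut(K)$ and $r\in\Z$,
\[
 \theta c^{q^h-1}d^{q^{r+h}-q^{r+sk}}=\eta^{\rho q^r}.
\]
\item $s\equiv-t$, $g\equiv-h$, and for some $c,d\in K^*$, $\rho\in\Aut(K)$ and $r\in\Z$,
\[
 c^{q^g-1}d^{q^{r+g}-q^{r+sk}}=\eta^{\rho q^r}\theta^{q^{sk}}.
\]
\item $n=4$, $h$ is even, and \textup{(a)} or \textup{(b)} holds with $(-t,-\theta)$ in place of $(t,\theta)$.
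\end{enumerate}
\end{theorem}

The hypotheses and conditions (a) and (b) are those of \cite[Theorem 4.4]{LTZ}, up to notation. There the norm is written as $N_{q^{sn}/q^s}(\eta)$, which equals $N(\eta)$, and $\rho$ is an automorphism of $\F_q$, tacitly extended to $K$. Two extensions differ by a power of $X$, which is absorbed by $L$, $R$ and $r$.

The clause on $\eta=\theta=0$ and condition (c) are absent from \cite{LTZ}, and neither can be omitted. Indeed, for $\eta=\theta=0$ the codes do not depend on $g$ and $h$, and (b) never holds although $X^{(k-1)s}\cG_{k,-s}=\cG_{k,s}$. For (c), see Remark \ref{rem:counter}.

We begin with the direct computation which produces (a) and (b), as in \cite{LTZ,Sheekey}.

\begin{lemma}\label{le:monomial}
Let $\theta\ne0$. Then $\cC$ and $\cD$ are monomially equivalent if and only if \textup{(a)} or \textup{(b)} of Theorem \ref{th:main} holds.
\end{lemma}
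\begin{proof}
A monomial equivalence maps each $KX^i$ onto $KX^{i+e}$, for a fixed $e$. Hence $\cS(\cC)+e=P_{k+1}(t)$, and so $\eta\ne0$. Since $KX^{ks}\not\subseteq\cC$, the element $ks+e$ is $0$ or $kt$. Deleting it shows that $P_k(t)$ is a translate of $P_k(s)$, so $s\equiv\pm t$ by Lemma \ref{le:progression}(b). Each of the conditions (a) and (b) also implies $\eta\ne0$ and $s\equiv\pm t$, so we may assume both.

Let $s\equiv t$. Then $e$ must be $0$ by Lemma \ref{le:progression}(a), so we need only consider $L=cX^r$ and $R=dX^{-r}$. The words of $L\cC^\rho R$ have arbitrary coefficients at $X^s,\dots,X^{(k-1)s}$, and their coefficients at $X^0$ and $X^{ks}$ are
\[
 cd^{q^r}a\quad\text{and}\quad cd^{q^{r+sk}}\eta^{\rho q^r}a^{q^g}\qquad(a\in K).
\]
Thus $L\cC^\rho R=\cD$ if and only if $\theta(cd^{q^r}a)^{q^h}=cd^{q^{r+sk}}\eta^{\rho q^r}a^{q^g}$ for all $a$. This is condition (a).

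Let $s\equiv-t$, and put $\lambda=\theta^{-q^{sk}}$. Then $X^{ks}\cD=\cH_{k,s}(\lambda^{q^{-h}},-h)$. Condition (a) for this code reads $g\equiv-h$ and $\lambda^{q^g}c^{q^g-1}d^{q^{r+g}-q^{r+sk}}=\eta^{\rho q^r}$. This is condition (b), with $\lambda c$ in place of $c$.
\end{proof}

Next we exhibit the equivalence behind (c). For $k=2$ we write
\[
 \cD=\cW\oplus KX^t,\qquad \cW=\{a+\theta a^{q^h}X^{2t}:a\in K\}.
\]

\begin{proposition}\label{prop:four}
Let $n=4$ and let $h$ be even. There are invertible $L_0,R_0$ such that $L_0\cD R_0=\cH_{2,-t}(-\theta,h)$ and $L_0\cW R_0=KX^{-t}$.
\end{proposition}
\begin{proof}
Put $v=1+\theta X^2$ and $w=1-\theta X^2$. Then $vw=wv=1-\theta^{1+q^2}$, which lies in $K^*$ because $N(\theta)\ne1$. If $h\equiv0$, then $\cW=Kv$ and the target code is $KX^{-t}\oplus Kw$, so we take $(L_0,R_0)=(X^{-t},w)$. If $h\equiv2$, then $\cW=vK$ and the target code is $KX^{-t}\oplus wK$, so we take $(L_0,R_0)=(w,X^{-t})$.
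\end{proof}

The heart of the proof is the following theorem. Following the inner terms $KX^{is}$, $0<i<k$, under an equivalence is an idea of Sheekey \cite[Lemma 4]{Sheekey}. The reduction to $2k\le n$ is taken from \cite{LTZ}, and a similar use of two inner exponents occurs, for another family, in \cite[Section IV]{TZ}.

\begin{theorem}\label{th:rigid}
Let $\theta\ne0$, and let $L\cC R=\cD$ with $L,R$ invertible. Then either $L$ and $R$ are monomials, or $n=4$ and $LKX^sR=\cW$.
\end{theorem}
\begin{proof}
If $2k>n$, then $n\ne4$. By \eqref{eq:dual} and Lemma \ref{le:dual}, we may then replace $\cC,\cD,k$ by $X^{ks}\cC^\perp,X^{kt}\cD^\perp,n-k$, and $(L,R)$ by $(X^{kt}R^{-1}X^{-ks},L^{-1})$. So we assume that $2k\le n$, and that $S=\cS(L)+\cS(R)$ has more than one element.

\smallskip
\noindent\textbf{Step 1: $k=2$.} For $0<i<k$, the set $S+is$ is the support of $LKX^{is}R\subseteq\cD$, by Lemma \ref{le:support}. It therefore lies in $Q=\{0,t,\dots,kt\}$ and, as $\theta\ne0$, it contains both or neither of $0$ and $kt$. If it contained neither for every $i$, then each $e\in S$ would satisfy
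\[
 e+\{s,\dots,(k-1)s\}=\{t,\dots,(k-1)t\},
\]
contrary to Lemma \ref{le:progression}(a). Hence $S$ contains two elements $e$ and $e+kt$.

For $0<i<k$, the element $u=e+is$ now satisfies $u,\,u+kt\in Q$. Write $u=jt$ with $0\le j\le k$. Since $k\le j+k\le n$, either $j=0$ or $j=k=n/2$, and in both cases $2u\equiv0$. If $k\ge3$, then taking $i=1,2$ gives $2s\equiv0$, which is impossible.

\smallskip
\noindent\textbf{Step 2: inverting a codeword.} Let $a\in K^*$. Since $LaX^sR\in\cD$, there are $\alpha,\beta\in K$ with
\[
 f:=LaX^sRX^{-t}=\alpha X^{-t}+\beta+\theta\alpha^{q^h}X^t .
\]
Its inverse is $X^tR^{-1}X^{-s}a^{-1}L^{-1}$. As $L^{-1}KX^tR^{-1}\subseteq\cC$, Lemma \ref{le:support} gives
\begin{align*}
 \cS(f^{-1})&\subseteq\cS(R^{-1})+\cS(L^{-1})+t-s\\
 &=\cS(L^{-1}KX^tR^{-1})-s\subseteq\{-s,0,s\}.
\end{align*}
We have $N(\theta)\ne1$, so by Lemma \ref{le:trinomial}, $\alpha\ne0$ implies $n=4$ and $\beta=0$.

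Consequently the additive group $LKX^sR$ lies in $KX^t\cup\cW$. It does not lie in $KX^t$, because its support $S+s$ has more than one element. So $\alpha\neq0$ for some $a$, and $n=4$. As no group is the union of two proper subgroups, $LKX^sR\subseteq\cW$, and the two sets have the same size.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\eta=\theta=0$. If $L\cC^\rho R=\cD$ and $e\in\cS(L)+\cS(R)$, then $P_k(s)+e\subseteq P_k(t)$ by Lemma \ref{le:support}, so $s\equiv\pm t$ by Lemma \ref{le:progression}(b). The converse follows from $X^{(k-1)s}\cG_{k,-s}=\cG_{k,s}$.

If exactly one of $\eta$ and $\theta$ is zero, then none of (a)--(c) holds, and the assertion that the codes are inequivalent is symmetric in $\cC$ and $\cD$. We may therefore assume that $\theta\ne0$. Each of (a)--(c) is sufficient, by Lemma \ref{le:monomial} and Proposition \ref{prop:four}.

Conversely, let $L\cC^\rho R=\cD$. If $L$ and $R$ are monomials, then Lemma \ref{le:monomial} gives (a) or (b). Otherwise $n=4$ and $LKX^sR=\cW$, by Theorem \ref{th:rigid} applied to $\cC^\rho$. Then $\cS(L)+\cS(R)+s=\{0,2\}$, so all elements of $\cS(L)$ have the same parity. The $q$-polynomials $\varphi_0$ and $\varphi_2$ of \eqref{eq:phi}, with $i=s$, are nonzero, have supports in $\cS(L)$, and satisfy $\varphi_2=\theta X^h\varphi_0$. Hence $h$ is even. With $L_0$ and $R_0$ as in Proposition \ref{prop:four}, we get
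\[
 (L_0L)\,\cC^\rho\,(RR_0)=\cH_{2,-t}(-\theta,h),\qquad (L_0L)\,KX^s\,(RR_0)=KX^{-t}.
\]
By Lemma \ref{le:support}, the second equation forces $L_0L$ and $RR_0$ to be monomials. Lemma \ref{le:monomial}, applied to the first, gives (c).
\end{proof}

\begin{remark}\label{rem:counter}
Condition (c) is not redundant. Take $q=5$, $n=4$ and $\eta\in K$ with $N(\eta)=2$. The codes $\cH_{2,1}(\eta,4)$ and $\cH_{2,3}(-\eta,4)$ are equivalent by Proposition \ref{prop:four}. However, (a) fails because $1\not\equiv3$, and (b) fails because the two sides of its equation have norms $1$ and $4$. Equivalences of this kind are lost in Case (a) of the Appendix of \cite{LTZ}, where the coefficient $d_{-j_0}$ is treated as nonzero. For $g\equiv h\equiv0$ they are already visible, in the language of linear sets, in \cite[Theorem 4.5]{CZ}.
\end{remark}

\begin{remark}
The proof also recovers the automorphism groups given in \cite{LTZ,Sheekey}, outside the exceptional case. Let $\eta\ne0$, and suppose that $n>4$ or that $g$ is odd. Then the triples $(L,R,\rho)$ with $L\cC^\rho R=\cC$ are exactly the triples $(cX^r,dX^{-r},\rho)$ satisfying the equation in (a) with $\theta=\eta$ and $h=g$.
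\end{remark}

\end{document}
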